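\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{Osc}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\aver#1{\Xint-_{#1}}

\title[Gaussian bounds without regularity theory]{Gaussian heat kernel bounds without regularity theory}
\author{Claude}
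\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernicot, Coulhon and Frey proved that, on a doubling Dirichlet space with a ``carr\'e du champ'', the gradient estimate $(G_p)$ and the Poincar\'e inequality $(P_p)$ for one exponent $p\in[2,+\infty)$ yield Gaussian upper and lower bounds for the heat kernel. We give a short and direct proof. It includes the case $p=2$, which is the theorem of Grigor'yan, Saloff-Coste and Sturm. It uses no De Giorgi or Moser iteration, no H\"older regularity, no Sobolev or weighted Poincar\'e inequality, no wave equation, and no change of exponent in $(P_p)$.
\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

\subsection{The setting}\label{setting}

We work in the framework of \cite{BCF}. Its model is a complete Riemannian manifold with doubling volume, and no idea of the proof is lost by keeping this example in mind.

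Let $\mu$ be a Radon measure with full support on a locally compact separable metrisable space $M$. Let $\cE$ be a regular, strongly local Dirichlet form on $L^2(M,\mu)$, with domain $\cF$ and non-negative generator $\cL$. We suppose that it has a ``carr\'e du champ'': its energy measures have densities $\Upsilon(f,g)\in L^1(M,\mu)$. Writing $|\nabla f|=\Upsilon(f,f)^{1/2}$, one has
$$\cE(f,g)=\int_M\Upsilon(f,g)\,d\mu,\qquad |\Upsilon(f,g)|\le|\nabla f|\,|\nabla g|.$$
The intrinsic distance
$$d(x,y)=\sup\{f(x)-f(y);\ f\in\cF\cap\mathcal{C}_0(M),\ |\nabla f|\le1\}$$
is assumed to be a complete metric which induces the topology of $M$.\footnote{Completeness is tacit in \cite{BCF}, where it lies behind the cut-off functions and the conservation property. The theorem is false without it. For $\cF=H^1_0(0,1)$, the distance $d$ is that of a circle with one point removed, and doubling and $(P_2)$ hold, but the heat kernel decays exponentially in time.}

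We write $|E|=\mu(E)$ and $V(x,r)=|B(x,r)|$. Balls are open, and $\lambda B$ is the concentric dilate of $B$ by the factor $\lambda$. The measure is assumed to be doubling, which amounts to the existence of $\nu>0$ such that
\begin{equation}\label{VD}\tag{$V\!D$}
V(x,R)\lesssim (R/r)^\nu\, V(x,r),\qquad x\in M,\ 0<r\le R.
\end{equation}
When all of the above holds, we call $(M,d,\mu,\cE)$ a \emph{doubling Dirichlet space with a ``carr\'e du champ''}. Unless otherwise stated, the constants $c,C$ and those implicit in $\lesssim$ depend only on the constants in the hypotheses. We set
$$f_B=\aver{B}f\,d\mu=\frac1{|B|}\int_Bf\,d\mu,\qquad \osc_B(f)=\aver{B}|f-f_B|\,d\mu .$$

The operators $H_t=e^{-t\cL}$ are self-adjoint, preserve positivity, and contract every $L^q(M,\mu)$. We shall use the following basic facts, none of which involves a Poincar\'e inequality or a heat kernel bound.

\begin{itemize}
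\item[(F1)] $\cF\cap L^\infty$ is an algebra on which $\Upsilon$ obeys the Leibniz rule. If $f\in\cF$ and $\Phi\in C^1(\mathbb R)$ has a bounded derivative and vanishes at $0$, then $\Phi(f)\in\cF$ and $\Upsilon(\Phi(f),\cdot)=\Phi'(f)\Upsilon(f,\cdot)$. If $f,g\in\cF$ agree on a measurable set, then $|\nabla f|=|\nabla g|$ a.e. on that set. See \cite[Section 3.2]{FOT} and \cite[Chapter I]{BH}.
\item[(F2)] A $\lambda$-Lipschitz function $\psi$ is locally in $\cF$, and $|\nabla\psi|\le\lambda$ \cite[Theorem 2.1]{KoZ}. Using cut-offs, it follows that $\psi\in\cF$ if $\psi,|\nabla\psi|\in L^2$, and that $\psi\cF\subset\cF$, with the Leibniz rule, if $\psi$ is bounded.
\item[(F3)] Balls are relatively compact, $(M,d)$ is geodesic, and $H_t1=1$. See \cite{ST1} and \cite[Chapter 2]{GSC}.
\end{itemize}

Beyond these we only need textbook analysis: the spectral theorem, Riesz--Thorin interpolation, the fact that a bounded operator from $L^1$ to $L^\infty$ has a kernel bounded by its norm, McShane's extension of Lipschitz functions, and the Lebesgue differentiation theorem and weak $(1,1)$ maximal inequality for doubling measures.

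\subsection{Gaussian estimates}

The estimates in question say that $H_t$ has a kernel $p_t$ such that, for every $t>0$ and a.e. $x,y\in M$,
\begin{equation}\label{UE}\tag{$U\!E$}
p_t(x,y)\lesssim\frac1{V(x,\sqrt t)}\exp\left(-\frac{d^2(x,y)}{Ct}\right)
\end{equation}
and
\begin{equation}\label{LE}\tag{$LE$}
p_t(x,y)\gtrsim\frac1{V(x,\sqrt t)}\exp\left(-\frac{d^2(x,y)}{ct}\right).
\end{equation}
Integrating \eqref{UE} over dyadic annuli and using \eqref{VD}, one sees that if $f$ vanishes outside a set $F$, then for every set $E$
\begin{equation}\label{tail}
|H_tf|\lesssim e^{-c\,d^2(E,F)/t}\,\|f\|_\infty\quad\text{a.e. on }E.
\end{equation}

\subsection{The conditions $(P_p)$ and $(G_p)$, and earlier work}

Let $2\le p<+\infty$. The $L^p$ Poincar\'e inequality asks that, for all $f\in\cF$ and all balls $B$ of radius $r$,
\begin{equation}\label{Pp}\tag{$P_p$}
\left(\aver{B}|f-f_B|^p\,d\mu\right)^{1/p}\lesssim r\left(\aver{B}|\nabla f|^p\,d\mu\right)^{1/p}.
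\end{equation}
The $L^p$ gradient estimate of \cite{ACDH} asks that, for all $f\in L^2\cap L^p$ and $t>0$,
\begin{equation}\label{Gp}\tag{$G_p$}
\||\nabla H_tf|\|_p\lesssim t^{-1/2}\|f\|_p .
\end{equation}
By the spectral theorem, $(G_2)$ is always true.

Grigor'yan \cite{Gr0}, Saloff-Coste \cite{S} and Sturm \cite{ST3} showed that \eqref{VD} and $(P_2)$ imply \eqref{UE} and \eqref{LE}, by way of the parabolic Harnack inequality. Another route to \eqref{LE} is the method of Nash \cite{N}, as developed by Fabes and Stroock \cite{FS}. It calls for a weighted Poincar\'e inequality, which one derives from $(P_2)$ by a Whitney covering argument (see \cite{SS}). A third route goes through elliptic regularity \cite{HS,BCF}.

Bernicot, Coulhon and Frey \cite{BCF} reached the same conclusion from $(G_p)+(P_p)$ for any finite $p\ge2$; for polynomial volume growth and $p>\nu$, see also \cite{Cou}. Their proof has three parts.
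\begin{itemize}
\item The upper bound is deduced from the Keith--Zhong theorem $(P_p)\Rightarrow(P_{p-\eps})$ \cite{KZ}, a Sobolev--Poincar\'e inequality, the extrapolation theory of \cite{BCS}, and the passage from on-diagonal to Gaussian bounds of \cite{CS}.
\item The case $p>2$ is reduced to $p=2$. This uses finite propagation speed, a spectral multiplier theorem, \cite{KZ} again, the self-improvement of reverse H\"older inequalities, harmonic replacement, and the equivalence of weak and strong Poincar\'e inequalities.
\item For $p=2$, an elliptic iteration gives the regularity of harmonic functions. It is transferred to the Poisson equation, then to the semigroup, and this yields \eqref{LE}.
\end{itemize}
The subsequent works \cite{BF,CJKS} quote this result, and we know of no other proof for the whole range of $p$.

\subsection{Main result and outline of the proof}

In Section \ref{sec:ue}, we observe that $(G_p)+(P_p)$ makes $H_tf$ close in $L^2$ to its averages over balls of radius much smaller than $\sqrt t$. One absorption in a Gaussian-weighted $L^2$ norm then gives \eqref{UE}.

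For the lower bound we do not establish $(P_2)$. It is enough to know that a bounded function with little energy near a ball is almost constant on that ball. For $B=B(x,r)$ and $w\in\cF$, set
$$\phi_B=e^{-d(x,\cdot)/r},\qquad D_B(w)=\frac{r^2}{|B|}\int_M\phi_B\,|\nabla w|^2\,d\mu .$$
By \eqref{VD}, (F1) and (F2),
\begin{equation}\label{phi}
\phi_B\ge e^{-1}\text{ on }B,\qquad |\nabla\phi_B|\le\frac{\phi_B}{r},\qquad \int_M\phi_B\,d\mu\lesssim|B|,\qquad \phi_B\in\cF .
\end{equation}
We say that the \emph{oscillation property} holds if for every $\eps>0$ there is $C_\eps$ such that, for every ball $B$ and every $w\in\cF$ with $|w|\le1$,
\begin{equation}\label{O}\tag{$O$}
\osc_B(w)\le\eps+C_\eps D_B(w).
\end{equation}
Clearly $(P_2)$ implies \eqref{O}, since it gives $\osc_B(w)\lesssim D_B(w)^{1/2}$.

In Section \ref{sec:le}, we apply \eqref{O} to a logarithm of a solution of the heat equation. This shows that the solution is bounded below on three quarters of a space-time cylinder. Two such sets overlap, and the semigroup law gives \eqref{LE}. At that point the case $p=2$ is proved.

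In Section \ref{sec:osc}, we obtain \eqref{O} for $p>2$ by applying \eqref{Pp} to an average of Lipschitz truncations of $H_tw$. Together, the three sections prove \cite[Theorem 1.1]{BCF}:

\begin{theorem}\label{main}
Let $(M,d,\mu,\cE)$ be a doubling Dirichlet space with a ``carr\'e du champ''. If \eqref{Gp} and \eqref{Pp} hold for some $p\in[2,+\infty)$, then the heat kernel exists and satisfies \eqref{UE} and \eqref{LE}.
\end{theorem}

Since these two bounds are known to imply $(P_2)$ (see \cite[Theorem 2.31]{GSC}), one also recovers the implication $(G_p)+(P_p)\Rightarrow(P_2)$. The proof borrows ideas from Nash, Fabes--Stroock, Grigor'yan and Keith--Zhong, among others. A remark at the end of each section says which ones.

\section{From averages on balls to the Gaussian upper bound}\label{sec:ue}

\begin{proposition}\label{prop:ue}
Let $(M,d,\mu,\cE)$ be a doubling Dirichlet space with a ``carr\'e du champ'' satisfying \eqref{Gp} and \eqref{Pp} for some $p\in[2,+\infty)$. Then the heat kernel exists and \eqref{UE} holds.
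\end{proposition}

The two hypotheses enter only through the next lemma, where $A_rf(x)=f_{B(x,r)}$. Note that by Fubini and \eqref{VD}, the operators $A_r$ are uniformly bounded on $L^1$.

\begin{lemma}\label{lem:av}
Under the assumptions of Proposition $\ref{prop:ue}$,
$$\|(I-A_r)H_t\|_{2\to2}\lesssim (r/\sqrt t)^{1/2},\qquad 0<r\le\sqrt t.$$
\end{lemma}

\begin{proof}
Cover $M$ by balls $B_i$ of radius $r$ such that the balls $2B_i$ have bounded overlap. For $f\in\cF$, doubling gives $|A_rf-f_{2B_i}|\lesssim\osc_{2B_i}(f)$ on $B_i$. Hence, by \eqref{Pp},
$$\|f-A_rf\|_p^p\lesssim\sum_i\int_{2B_i}|f-f_{2B_i}|^p\,d\mu\lesssim r^p\||\nabla f|\|_p^p .$$
By \eqref{Gp}, it follows that $\|(I-A_r)H_t\|_{p\to p}\lesssim r/\sqrt t$. Also $\|(I-A_r)H_t\|_{1\to1}\lesssim1$. Interpolation bounds the norm on $L^2$ by $C(r/\sqrt t)^\theta$, with $\theta=\frac{p}{2(p-1)}\ge\frac12$.
\end{proof}

We also use the classical integrated maximum principle, whose short proof is recalled in Appendix \ref{app:imp}: if $\rho\ge0$ is $1$-Lipschitz, $f\in L^2$ and $a,s>0$, then
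\begin{equation}\label{imp}
\big\|e^{\rho^2/(4(a+s))}H_sf\big\|_2\le\big\|e^{\rho^2/(4a)}f\big\|_2 .
\end{equation}

\begin{proof}[Proof of Proposition $\ref{prop:ue}$]
Let $B$ be a ball of radius $\sqrt t$, and let $f\in L^2$ vanish outside $B$. Put $\rho=d(\cdot,B)$ and
$$N(s)=\big\|e^{\rho^2/(8s)}H_sf\big\|_2,\qquad 0<s\le t .$$
By \eqref{imp} with $a=s$, we have $N(s)\le\|f\|_2$. We claim that
\begin{equation}\label{claim}
N(t)\lesssim|B|^{-1/2}\|f\|_1 .
\end{equation}

Let $K\ge1$ and $\kappa\in(0,\frac12]$ be constants to be chosen. Given $s\le t$, set $U=\{\rho\le K\sqrt s\}$ and $r=\kappa\sqrt s$. Outside $U$ we have $e^{\rho^2/(8s)}\le e^{-K^2/24}e^{\rho^2/(6s)}$. Applying \eqref{imp} to $H_{s/2}f$, with $a=s$ and time $s/2$, gives $\|e^{\rho^2/(6s)}H_sf\|_2\le N(s/2)$. Therefore
$$N(s)\le e^{-K^2/24}N(s/2)+e^{K^2/8}\|H_sf\|_{L^2(U)} .$$
To estimate the last norm, split $H_sf=(I-A_r)H_sf+A_rH_sf$. By Lemma \ref{lem:av},
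$$\|(I-A_r)H_sf\|_2\lesssim\kappa^{1/2}\|H_{s/2}f\|_2\le\kappa^{1/2}N(s/2).$$
For $z\in U$ one has $B\subset B(z,(K+3)\sqrt t)$, so by \eqref{VD}
\begin{align*}
\|A_rH_sf\|_{L^2(U)}^2&\le\|A_rH_sf\|_1\,\|A_rH_sf\|_{L^\infty(U)}\\
&\lesssim\frac{\|f\|_1^2}{\inf_{z\in U}V(z,r)}\le C_{K,\kappa}\Big(\frac ts\Big)^{\nu/2}\frac{\|f\|_1^2}{|B|}.
\end{align*}
Altogether, with $C$ independent of $K$ and $\kappa$,
$$N(s)\le\big(e^{-K^2/24}+Ce^{K^2/8}\kappa^{1/2}\big)N(s/2)+C'_{K,\kappa}\Big(\frac ts\Big)^{\nu/4}\frac{\|f\|_1}{|B|^{1/2}} .$$
Choose first $K$, then $\kappa$, so that the coefficient of $N(s/2)$ is at most $2^{-1-\nu/4}$. The finite quantity $S=\sup_{0<s\le t}(s/t)^{\nu/4}N(s)$ then satisfies $S\le\frac12S+C|B|^{-1/2}\|f\|_1$. This proves \eqref{claim}.

Now let $B'$ be another ball of radius $\sqrt t$, and let $g\in L^2$ vanish outside $B'$. Since $d^2(\cdot,B)+d^2(\cdot,B')\ge\frac12d^2(B,B')$, the Cauchy--Schwarz inequality and \eqref{claim} yield
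$$|\langle H_{2t}f,g\rangle|=|\langle H_tf,H_tg\rangle|\lesssim\frac{e^{-d^2(B,B')/(16t)}}{\sqrt{|B|\,|B'|}}\,\|f\|_1\|g\|_1 .$$
So $H_{2t}$ has a kernel on $B\times B'$, bounded by a constant times this fraction. For $(x,y)\in B\times B'$ we have $d(B,B')\ge d(x,y)-4\sqrt t$, and by \eqref{VD}
$$V(x,\sqrt{2t})\lesssim\big(1+d(x,y)/\sqrt t\big)^{\nu/2}\sqrt{|B|\,|B'|}.$$
The polynomial factor is absorbed by the Gaussian. Covering $M$ by countably many balls of radius $\sqrt t$, we obtain \eqref{UE}.
\end{proof}

\begin{rem}
The bound on $f-A_rf$ is the pseudo-Poincar\'e inequality of {\rm\cite{S,CSC}}, where it serves to prove Nash and Sobolev inequalities. Gaussian-weighted $L^2$ norms, and their use in the last paragraph, come from Grigor'yan {\rm\cite{Gr1}}, who estimates them over a geometric sequence of times, starting from a known on-diagonal bound. The absorption above makes both intermediate stages unnecessary.
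\end{rem}

\section{From the oscillation property to the Gaussian lower bound}\label{sec:le}

\begin{proposition}\label{prop:le}
Let $(M,d,\mu,\cE)$ be a doubling Dirichlet space with a ``carr\'e du champ'' satisfying \eqref{UE} and \eqref{O}. Then \eqref{LE} holds.
\end{proposition}

By a \emph{density on a ball} we mean a bounded non-negative function with integral $1$ which vanishes outside the ball. Cylinders are measured with $ds\otimes d\mu$.

\begin{lemma}\label{lem:most}
Under the assumptions of Proposition $\ref{prop:le}$, there are $K\ge1$ and $\delta>0$ with the following property. If $f$ is a density on a ball $B_0$ of radius $\sqrt t$, and $B=KB_0$, then $H_sf(z)\ge\delta/|B|$ on at least three quarters of the cylinder $[t,2t]\times B$.
\end{lemma}

\begin{proof}
Throughout, $s\in[t,2t]$. Since $H_s1=1$, estimate \eqref{tail} allows us to fix $K$ such that $H_s\one_B\ge\frac12$ on $B_0$. Then $\int_BH_sf\,d\mu\ge\frac12$. By \eqref{UE} and \eqref{VD}, there is a constant $A$ such that $H_sf\le A/|B|$ on $M$. Thus $u_s=A^{-1}|B|\,H_sf$ satisfies
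$$0\le u_s\le1,\qquad (u_s)_B\ge2a,\qquad\text{where } a=\frac1{4A}.$$

For $\ell>1$ to be chosen, put
$$\Phi(u)=\frac1\ell\log\big(1+(e^\ell-1)u\big),\qquad w_s=\Phi(u_s)\in\cF .$$
On $[0,1]$ the function $\Phi$ is smooth, increases from $0$ to $1$, and satisfies $\Phi''=-\ell\,(\Phi')^2$. In particular it is concave, so
\begin{equation}\label{compare}
u_s\le w_s\le\min(1,e^\ell u_s).
\end{equation}

Write $\phi=\phi_B$ and $r=K\sqrt t$. By (F1) and \eqref{phi}, $\phi\,\Phi'(u_s)$ belongs to $\cF$. Testing the heat equation against it gives
\begin{align*}
\frac d{ds}\int_M\phi\,w_s\,d\mu&=-\cE\big(u_s,\phi\,\Phi'(u_s)\big)\\
&=\ell\int_M\phi\,|\nabla w_s|^2\,d\mu-\int_M\Upsilon(w_s,\phi)\,d\mu\\
&\ge(\ell-1)\int_M\phi\,|\nabla w_s|^2\,d\mu-\frac1{4r^2}\int_M\phi\,d\mu .
\end{align*}
Integrate over $[t,2t]$. Since $0\le w_s\le1$, $t\le r^2$ and $\int\phi\,d\mu\lesssim|B|$, we get
$$\frac1t\int_t^{2t}D_B(w_s)\,ds\le\frac{CK^2}{\ell-1}.$$
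Now apply \eqref{O} with $\eps=a/8$, and fix $\ell$ so large that $C_\eps CK^2/(\ell-1)\le a/8$. Then
$$\frac1t\int_t^{2t}\aver{B}|w_s-(w_s)_B|\,d\mu\,ds\le\frac a4 .$$
By \eqref{compare}, $(w_s)_B\ge2a$, so the integrand exceeds $a$ wherever $w_s<a$. This can happen on at most a quarter of the cylinder. On the rest, \eqref{compare} gives $u_s\ge ae^{-\ell}$, which is the assertion with $\delta=e^{-\ell}/4$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:le}$]
Let $f,g$ be densities on a ball $B_0$ of radius $\sqrt t$, and let $B=KB_0$. The reflection $s\mapsto3t-s$ preserves $[t,2t]$. By Lemma \ref{lem:most}, the inequalities $H_sf(z)\ge\delta/|B|$ and $H_{3t-s}g(z)\ge\delta/|B|$ therefore hold simultaneously on at least half of $[t,2t]\times B$. Consequently
$$\langle H_{3t}f,g\rangle=\frac1t\int_t^{2t}\langle H_sf,H_{3t-s}g\rangle\,ds\ge\frac{\delta^2}{2|B|}\gtrsim\frac1{|B_0|}.$$
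As $f$ and $g$ are arbitrary, for every ball $B_0$ of radius $\sqrt t$ we have
\begin{equation}\label{NLE}
p_{3t}\gtrsim|B_0|^{-1}\quad\text{a.e. on }B_0\times B_0 .
\end{equation}
The usual chaining argument, written out in Appendix \ref{app:chain}, turns \eqref{NLE} into \eqref{LE}.
\end{proof}

\begin{rem}
The differential inequality for the logarithm is due to Nash {\rm\cite{N}}, and regularised logarithms were used by Kruzhkov {\rm\cite{Kr}} to spread positivity. Combining Nash's estimate with the semigroup law to get \eqref{NLE} is the idea of Fabes and Stroock {\rm\cite{FS}}. They estimate the logarithm at a fixed time, which requires a Poincar\'e inequality with the same weight on both sides. Averaging the semigroup law over the intermediate time is what makes \eqref{O} sufficient here.
\end{rem}

\section{The oscillation property for $p>2$}\label{sec:osc}

\begin{proposition}\label{prop:osc}
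Let $(M,d,\mu,\cE)$ be a doubling Dirichlet space with a ``carr\'e du champ'' satisfying \eqref{Gp} and \eqref{Pp} for some $p\in(2,+\infty)$. Then \eqref{O} holds.
\end{proposition}

Suppose that $|w|\le1$ and that $D_B(w)$ is small, and run the heat flow from $w$ for a time comparable to $r^2$. The first two lemmas show that, on $B$, the result is close to $w$, and that its gradient is small in $L^2$ and bounded in $L^p$. The third shows that such a function is almost constant.

\begin{lemma}\label{lem:energy}
Let $B$ be a ball of radius $r$, $w\in\cF$ and $h=H_{25r^2}w$. Then
$$\aver{B}|h-w|^2\,d\mu+r^2\aver{B}|\nabla h|^2\,d\mu\lesssim D_B(w).$$
\end{lemma}

\begin{proof}
The curve $u_s=H_sw$ in $\cF$ is continuous for $s\ge0$ and smooth for $s>0$, with $\dot u_s=-\cL u_s$. Write $\phi=\phi_B$, $I(s)=\int\phi|\nabla u_s|^2d\mu$ and $J(s)=\int\phi\,\dot u_s^2\,d\mu$. By the Leibniz rule and \eqref{phi},
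$$I'=2\cE(u_s,\phi\,\dot u_s)-2\int_M\dot u_s\Upsilon(u_s,\phi)\,d\mu\le-2J+\frac2r\sqrt{IJ}\le-J+\frac I{r^2}.$$
With $T=25r^2$, this gives $I(T)+\int_0^TJ\,ds\le e^{25}I(0)$. Moreover $\int\phi|h-w|^2d\mu\le T\int_0^TJ\,ds$ by Cauchy--Schwarz. Since $\phi\ge e^{-1}$ on $B$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:local}
Assume \eqref{UE} and \eqref{Gp}. Let $B$ be a ball of radius $r$, and let $w\in L^2$ with $|w|\le1$. Then
$$r\left(\aver{B}|\nabla H_{r^2}w|^p\,d\mu\right)^{1/p}\lesssim1 .$$
\end{lemma}

\begin{proof}
We set aside the part of $w$ near $B$, let the rest evolve for half of the remaining time, and repeat. For $k\ge0$, let $t_k=2^{-k}r^2$ and $B_k=(1+2^{-k/4})B$. Starting from $w_0=w$, define
$$g_k=\one_{B_k}w_k,\qquad w_{k+1}=H_{t_{k+1}}(w_k-g_k).$$
Then $|w_k|\le1$ and $H_{t_k}(w_k-g_k)=H_{t_{k+1}}w_{k+1}$, so that for every $n$
\begin{equation}\label{decomp}
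H_{r^2}w=\sum_{k=0}^nH_{t_k}g_k+H_{t_n}(w_n-g_n).
\end{equation}
The function $w_k-g_k$ vanishes on $B_k$, and $d^2(B_{k+1},M\setminus B_k)\gtrsim2^{k/2}t_k$. Hence \eqref{tail} gives
$$|w_{k+1}|+|H_{t_k}(w_k-g_k)|\lesssim\exp(-c\,2^{k/2})\lesssim2^{-k}\quad\text{on }B_{k+1}.$$
Thus the last term in \eqref{decomp} tends to $0$ on $B$, and $|g_k|\lesssim2^{-k}\one_{2B}$. By $(G_2)$ and \eqref{Gp},
$$r\,\||\nabla H_{t_k}g_k|\|_q\lesssim2^{k/2}\|g_k\|_q\lesssim2^{-k/2}|B|^{1/q},\qquad q\in\{2,p\}.$$
So $\sum_kH_{t_k}g_k$ converges in $\cF$, and its sum $v$ satisfies $r\||\nabla v|\|_p\lesssim|B|^{1/p}$. Since $v=H_{r^2}w$ on $B$, we conclude by (F1).
\end{proof}

\begin{lemma}\label{lem:trunc}
Assume \eqref{Pp}. Let $B$ be a ball of radius $r$, let $h\in\cF$ with $|h|\le1$, and suppose that $g=r|\nabla h|$ satisfies $\aver{5B}g^p\,d\mu\le\Lambda$. Then for every integer $n\ge1$
$$\osc_B(h)\lesssim n^{-1/2}+2^n\left(\aver{B}g^2\,d\mu\right)^{1/p},$$
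where the implicit constant may depend on $\Lambda$, but not on $n$.
\end{lemma}

\begin{proof}
Let $G=[\mathcal M(\one_{5B}g^p)]^{1/p}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Let $x\ne y$ be Lebesgue points of $h$ in $B$, and $\sigma=d(x,y)$. For $z\in\{x,y\}$ and $i\ge0$, the ball $B(z,2^{1-i}\sigma)$ lies in $5B$. By \eqref{Pp}, the oscillation of $h$ on it is at most $C2^{-i}\sigma G(z)/r$. Summing over $i$ and using \eqref{VD}, we get $|h(z)-h_{B(z,2\sigma)}|\lesssim\sigma G(z)/r$. Since $B(x,\sigma)\subset B(z,2\sigma)$, the same bound holds for $|h_{B(z,2\sigma)}-h_{B(x,\sigma)}|$. Hence
\begin{equation}\label{pointwise}
|h(x)-h(y)|\lesssim\frac{d(x,y)}r\,\big(G(x)+G(y)\big).
\end{equation}

For $1\le j\le n$, let $E_j$ consist of the points of $B$ where $G>2^j$, together with those which are not Lebesgue points of $h$. The maximal inequality gives
\begin{equation}\label{weak}
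|E_j|\lesssim2^{-jp}|B| .
\end{equation}
By \eqref{pointwise}, $h$ is $C2^j/r$-Lipschitz on $B\setminus E_j$. Extend this restriction to $M$ with the same Lipschitz constant and with values in $[-1,1]$, and multiply by $(1-d(\cdot,B)/r)_+$. By (F2), we obtain $h_j\in\cF$ with $|h_j|\le1$, $r|\nabla h_j|\lesssim2^j$, and $h_j=h$ on $B\setminus E_j$. By (F1), $r|\nabla h_j|=g\le G\le2^n$ a.e. on $B\setminus E_j$.

Consider the average $v=\frac1n\sum_{j=1}^nh_j$. By \eqref{weak},
\begin{equation}\label{close}
\aver{B}|h-v|\,d\mu\le\frac2n\sum_{j=1}^n\frac{|E_j|}{|B|}\lesssim\frac1n .
\end{equation}
Moreover, a.e. on $B$,
$$r|\nabla v|\le\min(g,2^n)+\frac Cn\sum_{j=1}^n2^j\one_{E_j}.$$
A sum of distinct powers of $2$ is at most twice its largest term. So, by \eqref{weak} again,
$$\aver{B}\Big(\sum_{j=1}^n2^j\one_{E_j}\Big)^pd\mu\le2^p\sum_{j=1}^n2^{jp}\frac{|E_j|}{|B|}\lesssim n .$$
Since $\min(g,2^n)^p\le2^{np}g^2$, applying \eqref{Pp} to $v$ yields
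$$\osc_B(v)\lesssim2^n\left(\aver{B}g^2\,d\mu\right)^{1/p}+n^{\frac1p-1}.$$
As $\osc_B(h)\le\osc_B(v)+2\aver{B}|h-v|\,d\mu$ and $p\ge2$, the lemma follows from \eqref{close}.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:osc}$]
By Proposition \ref{prop:ue}, \eqref{UE} holds. Let $B$ have radius $r$, let $w\in\cF$ with $|w|\le1$, and put $h=H_{25r^2}w$. Lemma \ref{lem:local}, applied to $5B$, shows that $h$ satisfies the hypothesis of Lemma \ref{lem:trunc} with $\Lambda$ independent of $w$ and $B$. Together with Lemma \ref{lem:energy}, this gives for every $n\ge1$
\begin{align*}
\osc_B(w)&\le\osc_B(h)+2\aver{B}|h-w|\,d\mu\\
&\le Cn^{-1/2}+C2^nD_B(w)^{1/p}+CD_B(w)^{1/2}.
\end{align*}
Given $\eps>0$, fix $n$ such that the first term is at most $\eps/2$. By Young's inequality, the sum of the other two is at most $\eps/2+C_\eps D_B(w)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
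Proposition \ref{prop:ue} gives \eqref{UE}. Property \eqref{O} follows directly from $(P_2)$ if $p=2$, and from Proposition \ref{prop:osc} if $p>2$. Proposition \ref{prop:le} then gives \eqref{LE}.
\end{proof}

\begin{rem}
Lemma $\ref{lem:energy}$ is an energy estimate of Davies--Gaffney type. Local forms of \eqref{Gp} akin to Lemma $\ref{lem:local}$ are obtained in {\rm\cite[Section 5]{BCF}} and {\rm\cite{CJKS}} by means of the wave equation and spectral multipliers. Inequality \eqref{pointwise} is classical, see {\rm\cite[Theorem 3.2]{HaKo}}.

Averaging $n$ Lipschitz truncations to gain the factor $n^{\frac1p-1}$ is a device of Keith and Zhong {\rm\cite{KZ}}; see also {\rm\cite{KLVZ}}. It is the only part of their argument that we borrow. Because $h$ is bounded and we only want smallness on one ball, we need none of the Whitney constructions and distributional estimates by which they lower the exponent.
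\end{rem}

\appendix

\section{The integrated maximum principle}\label{app:imp}

We prove \eqref{imp}; the argument goes back to Aronson \cite{Ar}, see also \cite{Gr1}. Replacing $\rho$ by $\min(\rho,R)$ and letting $R\to+\infty$, we may assume that $\rho$ is bounded. Let $u=H_sf$ and $\xi=\rho^2/(2(a+s))$. By (F2), $ue^\xi\in\cF$ and $\partial_s\xi+\frac12|\nabla\xi|^2\le0$. Hence, for $s>0$,
\begin{align*}
\frac d{ds}\int_Mu^2e^\xi\,d\mu&=\int_M\big(u^2\partial_s\xi-2|\nabla u|^2-2u\Upsilon(u,\xi)\big)e^\xi\,d\mu\\
&\le\int_M\Big(\partial_s\xi+\frac12|\nabla\xi|^2\Big)u^2e^\xi\,d\mu\le0 .
\end{align*}
Since $\int u^2e^\xi d\mu$ is continuous at $s=0$, \eqref{imp} follows.

\section{From near-diagonal to Gaussian lower bounds}\label{app:chain}

We deduce \eqref{LE} from \eqref{NLE} by chaining, as in \cite{FS}. Fix $t>0$ and $x,y\in M$. Put $n=\lfloor3d^2(x,y)/t\rfloor+1$ and $r=\sqrt{t/(3n)}$, so that $d(x,y)/n<r$. Take equally spaced points $x=x_0,\dots,x_n=y$ on a geodesic, and let $Q_i=B(x_i,r/2)$.

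Both $Q_{i-1}$ and $Q_i$ lie in the ball of radius $r$ centred at the midpoint of $x_{i-1}$ and $x_i$. By \eqref{NLE} and \eqref{VD}, there is a constant $c_1\in(0,1)$ such that $H_{t/n}f\ge c_1f_{Q_{i-1}}$ a.e. on $Q_i$, for all $f\ge0$. Applying this $n$ times gives $H_tf\ge c_1^nf_{Q_0}$ a.e. on $Q_n$, that is,
$$p_t(x',y')\ge\frac{c_1^n}{|Q_0|}\quad\text{for a.e. }(x',y')\in Q_0\times Q_n .$$
For such a pair, $Q_0\subset B(x',\sqrt t)$, and $d(x,y)\le d(x',y')+r$ gives $n\le3+6d^2(x',y')/t$. So \eqref{LE} holds a.e. in a neighbourhood of $(x,y)$, with uniform constants. Countably many of these neighbourhoods cover $M\times M$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, Bounds for the fundamental solution of a parabolic equation, {\it Bull. Amer. Math. Soc.}, \textbf{73} (1967), 890--896.

\bibitem{ACDH} P. Auscher, T. Coulhon, X. T. Duong, and S. Hofmann, Riesz transform on manifolds and heat kernel regularity, {\it Ann. Sci. \'Ecole Norm. Sup.}, \textbf{37} (2004), 911--957.

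\bibitem{BCF} F. Bernicot, T. Coulhon, and D. Frey, Gaussian heat kernel bounds through elliptic Moser iteration, {\it J. Math. Pures Appl.}, \textbf{106} (2016), 995--1037. We refer to the version arXiv:1407.3906.

\bibitem{BF} F. Bernicot and D. Frey, Riesz transforms through reverse H\"older and Poincar\'e inequalities, {\it Math. Z.}, \textbf{284} (2016), 791--826.

\bibitem{BH} N. Bouleau and F. Hirsch, {\it Dirichlet forms and analysis on Wiener space}, de Gruyter, Berlin, 1991.

\bibitem{BCS} S. Boutayeb, T. Coulhon, and A. Sikora, A new approach to pointwise heat kernel upper bounds on doubling metric measure spaces, {\it Adv. Math.}, \textbf{270} (2015), 302--374.

\bibitem{Cou} T. Coulhon, Off-diagonal heat kernel lower bounds without Poincar\'e, {\it J. London Math. Soc.}, \textbf{68} (2003), 795--816.

\bibitem{CJKS} T. Coulhon, R. Jiang, P. Koskela, and A. Sikora, Gradient estimates for heat kernels and harmonic functions, {\it J. Funct. Anal.}, \textbf{278} (2020), 108398.

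\bibitem{CSC} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, {\it Rev. Mat. Iberoamericana}, \textbf{9} (1993), 293--314.

\bibitem{CS} T. Coulhon and A. Sikora, Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem, {\it Proc. London Math. Soc.}, \textbf{96} (2008), 507--544.

\bibitem{FS} E. Fabes and D. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, {\it Arch. Rational Mech. Anal.}, \textbf{96} (1986), 327--338.

\bibitem{FOT} M. Fukushima, Y. Oshima, and M. Takeda, {\it Dirichlet forms and symmetric Markov processes}, de Gruyter, Berlin, 1994.

\bibitem{Gr0} A. Grigor'yan, The heat equation on non-compact Riemannian manifolds, {\it Math. USSR Sb.}, \textbf{72} (1992), 47--77.

\bibitem{Gr1} A. Grigor'yan, Gaussian upper bounds for the heat kernel on arbitrary manifolds, {\it J. Diff. Geom.}, \textbf{45} (1997), 33--52.

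\bibitem{GSC} P. Gyrya and L. Saloff-Coste, {\it Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque, \textbf{336} (2011).

\bibitem{HaKo} P. Haj\l asz and P. Koskela, {\it Sobolev met Poincar\'e}, Mem. Amer. Math. Soc., \textbf{145} (2000), no. 688.

\bibitem{HS} W. Hebisch and L. Saloff-Coste, On the relation between elliptic and parabolic Harnack inequalities, {\it Ann. Inst. Fourier}, \textbf{51} (2001), 1437--1481.

\bibitem{KZ} S. Keith and X. Zhong, The Poincar\'e inequality is an open ended condition, {\it Ann. of Math.}, \textbf{167} (2008), 575--599.

\bibitem{KLVZ} J. Kinnunen, J. Lehrb\"ack, A. V. V\"ah\"akangas, and X. Zhong, Maximal function estimates and self-improvement results for Poincar\'e inequalities, {\it Manuscripta Math.}, \textbf{158} (2019), 119--147.

\bibitem{KoZ} P. Koskela and Y. Zhou, Geometry and analysis of Dirichlet forms, {\it Adv. Math.}, \textbf{231} (2012), 2755--2801.

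\bibitem{Kr} S. N. Kruzhkov, A priori bounds for generalized solutions of second-order elliptic and parabolic equations, {\it Dokl. Akad. Nauk SSSR}, \textbf{150} (1963), 748--751.

\bibitem{N} J. Nash, Continuity of solutions of parabolic and elliptic equations, {\it Amer. J. Math.}, \textbf{80} (1958), 931--954.

\bibitem{S} L. Saloff-Coste, A note on Poincar\'e, Sobolev, and Harnack inequalities, {\it Int. Math. Res. Not.}, (1992), no. 2, 27--38.

\bibitem{SS} L. Saloff-Coste and D. Stroock, Op\'erateurs uniform\'ement sous-elliptiques sur les groupes de Lie, {\it J. Funct. Anal.}, \textbf{98} (1991), 97--121.

\bibitem{ST1} K.-T. Sturm, Analysis on local Dirichlet spaces I, {\it J. Reine Angew. Math.}, \textbf{456} (1994), 173--196.

\bibitem{ST3} K.-T. Sturm, Analysis on local Dirichlet spaces III. The parabolic Harnack inequality, {\it J. Math. Pures Appl.}, \textbf{75} (1996), 273--297.

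\end{thebibliography}
\end{document}
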